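\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma_k}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Weighted $L^p$ Hardy inequality on a boundary submanifold]{Weighted $L^p$ Hardy inequality singular on a boundary submanifold: the attainment criterion under optimal regularity}
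\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We consider the weighted $L^p$ Hardy quotient whose singular set is a $k$-dimensional submanifold of the boundary of a bounded domain in $\R^N$. For $p=2$ and smooth data, an integral criterion of Brezis--Marcus--Shafrir and Fall--Mahmoudi decides whether there is a minimizer at the critical parameter. For all $1<p<\infty$ and $1\le k\le N-1$, we prove that this criterion is valid for all data with modulus of continuity $\omega$ if and only if $\int_0^1\sqrt{\omega(r)}\,dr/r<\infty$. Under this condition we also find the rate at which the infimum leaves the Hardy constant.}

\section{Introduction}

Fix $1<p<\infty$ and integers $1\le k\le N-1$. Throughout, $\Om\subset\R^N$ is a bounded domain, $\Sig\subset\partial\Om$ is a compact $k$-dimensional submanifold without boundary, and $\delta=\dist(\cdot,\Sig)$. We ask for which $\lambda\in\R$ the infimum
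\begin{equation}\label{mu}
\mu_\lambda=\inf_{u\in W^{1,p}_0(\Om)\setminus\{0\}}
\frac{\displaystyle\int_\Om a|\n u|^p\,dx-\lambda\int_\Om\eta\,\delta^{-p}|u|^p\,dx}
{\displaystyle\int_\Om b\,\delta^{-p}|u|^p\,dx}
\end{equation}
is attained. The weights are continuous on $\overline\Om$ and satisfy
\begin{equation}\label{weights}
a,b>0\ \text{ in }\overline\Om,\qquad \max_{\Sig}\frac ba=1,\qquad
\eta>0\ \text{ in }\overline\Om\setminus\Sig,\qquad \eta=0\ \text{ on }\Sig .
\end{equation}
Set
\[
\kappa=1-\frac ba,\qquad I_k(\Gamma)=\int_{\Sig}\frac{d\sigma}{\sqrt{\kappa(\sigma)+\Gamma}}\quad(\Gamma\ge0),\qquad I_k=I_k(0).
\]
Write $m=N-k$ and $\R^N_+=\{(y,z)\in\R^m\times\R^k:\ y_1>0\}$. We denote by $H$ the best constant in
\begin{equation}\label{model}
\int_{\R^N_+}|\n u|^p\ge H\int_{\R^N_+}|y|^{-p}|u|^p,\qquad u\in C_c^\infty(\R^N_+).
\end{equation}
It equals $m^2/4$ if $p=2$ and $(1-1/p)^p$ if $m=1$. In the other cases it is the nonlinear eigenvalue \eqref{sphere} below.

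For $p=2$ and $\Sig=\partial\Om$, Brezis and Marcus \cite{BM} found a threshold $\lambda^*$ above which \eqref{mu} has a minimizer and below which it has none. Brezis, Marcus and Shafrir \cite{BMS} proved, for smooth data, that a minimizer exists at $\lambda^*$ exactly when $I_{N-1}<\infty$. A single boundary pole was studied by Fall \cite{F}. Our starting point is the paper of Fall and Mahmoudi \cite{FM}. They obtained the threshold and the criterion $I_k<\infty$ for $p=2$ and $1\le k\le N-2$, with $\Om$ and $\Sig$ smooth, $a,b\in C^2$ and $\eta$ Lipschitz. Thiam \cite{Th} proved the analogue on closed manifolds.

For $p\ne2$, Marcus and Shafrir \cite{MS} treated $\Sig=\partial\Om\in C^2$ with $a=b=1$. On $C^{1,\alpha}$ domains, attainment of the Hardy constant for powers of $\dist(\cdot,\partial\Om)$ was characterized in \cite{LP,DPD}. To our knowledge the integral criterion was not known for $p\neq2$, even when $k=N-1$, nor was it known how much regularity it requires.

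A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We say that the data are \emph{of class $\omega$} if $\partial\Om$ and $\Sig$ are $C^{1,\omega}$ and $a,b,\eta\in C^{0,\omega}(\overline\Om)$ satisfy \eqref{weights}. We use the conditions
\begin{equation}\label{D1}
\int_0^1\omega(r)\,|\log r|\,\frac{dr}r<\infty
\end{equation}
and
\begin{equation}\label{D2}
\int_0^1\sqrt{\omega(r)}\,\frac{dr}r<\infty .
\end{equation}
With $\omega_j=\omega(\exp(-2^j))$ they read $\sum4^j\omega_j<\infty$ and $\sum2^j\sqrt{\omega_j}<\infty$, so \eqref{D2} implies \eqref{D1}. H\"older moduli satisfy both. If $\omega(r)=|\log r|^{-2}(\log|\log r|)^{-\alpha}$ near $0$, they mean $\alpha>1$ and $\alpha>2$ respectively.

\begin{Theorem}\label{T1}
Let the data be of class $\omega$, where $\omega$ satisfies \eqref{D1}. There is $\lambda^*\in\R$ such that
\begin{equation}\label{thr}
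\mu_\lambda=H\quad\text{for }\lambda\le\lambda^*,\qquad \mu_\lambda<H\quad\text{for }\lambda>\lambda^*.
\end{equation}
Problem \eqref{mu} has a minimizer for every $\lambda>\lambda^*$ and for no $\lambda<\lambda^*$.
\end{Theorem}

At the threshold we have the following.

\begin{Theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}:
\begin{enumerate}
\item[(i)] If $I_k<\infty$, then $\mu_{\lambda^*}$ is attained.
\item[(ii)] If \eqref{D2} holds, then $\mu_{\lambda^*}$ is attained if and only if $I_k<\infty$. Moreover, there is $C$ such that
\begin{equation}\label{rate}
C^{-1}(\lambda-\lambda^*)\le (H-\mu_\lambda)\,I_k(H-\mu_\lambda)\le C(\lambda-\lambda^*)\qquad\text{for }\lambda^*<\lambda\le\lambda^*+1 .
\end{equation}
\end{enumerate}
\end{Theorem}

Condition \eqref{D2} cannot be weakened, for any $p$, $N$ and $k$.

\begin{Theorem}\label{T3}
Let $\omega$ be a modulus for which \eqref{D2} fails. There are smooth $\Om$ and $\Sig$ and a weight $b\in C^{0,\omega}(\overline\Om)$ such that, with $a=1$ and $\eta=\delta^p$, conditions \eqref{weights} hold, \eqref{thr} holds for some $\lambda^*\in\R$, $I_k=\infty$, and $\mu_{\lambda^*}$ is attained.
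\end{Theorem}

When $a=b=1$, $I_k(\Gamma)$ is a multiple of $\Gamma^{-1/2}$, and the first two theorems give the next statement.

\begin{Corollary}
Let $\partial\Om$ and $\Sig$ be $C^{1,\omega}$, where $\omega$ satisfies \eqref{D2}, and let
\[
\nu_\lambda=\inf_{u\in W_0^{1,p}(\Om)\setminus\{0\}}\frac{\int_\Om|\n u|^p-\lambda\int_\Om|u|^p}{\int_\Om\delta^{-p}|u|^p}.
\]
There is $\bar\lambda\in\R$ such that $\nu_\lambda$ equals $H$ and is not attained for $\lambda\le\bar\lambda$, while it is less than $H$ and attained for $\lambda>\bar\lambda$. As $\lambda\downarrow\bar\lambda$, $H-\nu_\lambda$ is comparable to $(\lambda-\bar\lambda)^2$.
\end{Corollary}

For $C^2$ data one always has $I_1=\infty$. For curves, attainment at $\lambda^*$ therefore occurs only outside the class considered in \cite{FM}.

As in \cite{BMS,FM}, we compare solutions with perturbations of a virtual ground state of \eqref{model}. Here the ground state is not explicit and the coefficients cannot be differentiated, so our barriers are only approximate sub- and supersolutions. Lemma \ref{comp}, a comparison principle for local $L^2$ averages, allows us to use them all the same. The energy estimate of Lemma \ref{agmon} is in the spirit of Agmon \cite{Ag} and rests on Picone's identity \cite{AH}.

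The square root in \eqref{D2} has a simple heuristic explanation. If $\kappa$ has size $\omega(r)$ at distance $r$ from a point of $\Sig$, the ratio of a solution to the virtual ground state is multiplied by about $1-c\sqrt{\omega(r)}$ across that dyadic scale. The integral $I_k$ does not detect the product of these factors.

\section{Preliminaries and notations}\label{s2}

In this section $\omega$ is any modulus, $\partial\Om,\Sig\in C^{1,\omega}$ and $a\in C^{0,\omega}$. We write $f\asymp g$ if $f/g$ lies between two positive constants. Let $d=\dist(\cdot,\partial\Om)$, let $\pi(x)$ be a Borel choice of a point of $\Sig$ nearest to $x$, and put
\[
\gamma=\frac{m-p}p,\qquad A(\xi)=|\xi|^{p-2}\xi,\qquad R(\xi,\xi')=|\xi|^p-pA(\xi')\cdot\xi+(p-1)|\xi'|^p .
\]
We recall the elementary estimates
\begin{equation}\label{elem}
\begin{gathered}
R(\xi,\xi')\asymp(A(\xi)-A(\xi'))\cdot(\xi-\xi')\asymp|\xi-\xi'|^2(|\xi|+|\xi'|)^{p-2},\\
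|A(\xi)-A(\xi')|\le C|\xi-\xi'|(|\xi|+|\xi'|)^{p-2}.
\end{gathered}
\end{equation}
We study nonnegative weak solutions and subsolutions of
\begin{equation}\label{E}
-\dv(aA(\n u))=Ha(1-V)\delta^{-p}u^{p-1}\quad\text{in }\Om,\qquad V\in L^\infty(\Om).
\end{equation}
The Euler--Lagrange equation of \eqref{mu} at level $\mu$ is \eqref{E} with
\begin{equation}\label{V}
V=\kappa+\frac{(H-\mu)b-\lambda\eta}{Ha}.
\end{equation}
The following classical facts are used freely.
\begin{itemize}
\item Hardy's inequality $\int|u|^pd^{-p}\le C\int|\n u|^p$ holds in $W_0^{1,p}$ of a half-space or a bounded Lipschitz domain. Note that $d\le\delta$.
\item For equations of $p$-Laplace type with bounded potential, nonnegative solutions satisfy Harnack's inequality and interior H\"older estimates. Nonnegative subsolutions are locally bounded in terms of their $L^2$ or $L^p$ norm \cite{Se,Tr}. The last bound holds up to a boundary on which the subsolution vanishes, since its extension by zero is a subsolution. Locally uniform limits of solutions, with locally uniformly convergent coefficients, solve the limit equation.
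\item Bounded solutions of $-\Delta_pu=f\in L^\infty$ satisfy $C^{1,\alpha}$ estimates in the interior and up to a flat boundary piece on which they vanish \cite{Li}. In a Lipschitz domain they take Lipschitz boundary data continuously.
\item A positive $p$-superharmonic function in the unit ball satisfies $u(x)\ge c(1-|x|)\inf_{B(0,1/2)}u$ (Hopf's lemma, see \cite{Va}). Hopf's boundary point lemma also holds for uniformly elliptic linear operators in divergence form with H\"older coefficients \cite{FG}.
\end{itemize}

Near $\sigma\in\Sig$, after a rigid motion, $\Om=\{y_1>f(y',z)\}$ and $\Sig=\partial\Om\cap\{y'=g(z)\}$. Here $y=(y_1,y')$, and $f,g$ vanish at $0$ together with their gradients. We use the chart
\[
F_\sigma(y,z)=\big(y_1+f(y'+g(z),z),\ y'+g(z),\ z\big).
\]
It is defined on a ball of radius independent of $\sigma$, and $DF_\sigma=I+O(\omega(|(y,z)|))$. We identify $x$ with its coordinates $(y,z)$. Let $r=|y|$, and let $\theta\in[0,\pi/2)$ be the angle between $y$ and $e_1$. With $\bar\omega=\omega(|x-\sigma|)$ we have $d\asymp y_1$ and $\delta=r(1+O(\bar\omega))$. After division by $a(\sigma)$, equation \eqref{E} becomes
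\begin{equation}\label{Eflat}
-\dv\bA(\n u)=H(1-V)(1+O(\bar\omega))\,r^{-p}u^{p-1},
\end{equation}
where $\bA(\xi)=J^{T}A(J\xi)$ for a matrix $J(x)=I+O(\bar\omega)$. The field $\bA$ has the monotonicity and continuity properties in \eqref{elem}, and $|\bA(\xi)-A(\xi)|\le C\bar\omega|\xi|^{p-1}$.

Let $\mathcal C(\sigma)=\{x\in\Om:|x-\sigma|<2\delta(x)\}$. The area of $\Sig\cap B(x,2\delta(x))$ is comparable to $\delta(x)^k$, so Fubini's theorem gives
\begin{equation}\label{cone}
\int_\Om f\,dx\asymp\int_{\Sig}\int_{\mathcal C(\sigma)}f\,\delta^{-k}\,dx\,d\sigma\qquad\text{for }f\ge0 .
\end{equation}

\subsection{The virtual ground state and its perturbations}
For $m\ge2$ one has, as for a pole at the vertex of a cone \cite{Na},
\begin{equation}\label{sphere}
H=\min_{\phi\in W_0^{1,p}(S^{m-1}_+)\setminus\{0\}}\frac{\int(\gamma^2\phi^2+|\n\phi|^2)^{p/2}}{\int|\phi|^p}.
\end{equation}
Indeed, cut off $r^{-\gamma}\phi$ by $\zeta(n^{-1}\log r)\zeta(e^{-2n}|z|)$, with $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $n\to\infty$. This shows that $H$ is at most the quotient of any $\phi$. Conversely, let $\phi\ge0$ minimize among functions of $\theta$, with value $H'$. Then $\Psi=r^{-\gamma}\phi(\theta)$ is a positive solution of $-\Delta_p\Psi=H'r^{-p}\Psi^{p-1}$. Testing with $|u|^p/\Psi^{p-1}$ and using $R\ge0$ gives $H\ge H'$. Thus \eqref{sphere} holds and
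\begin{equation}\label{Psi}
-\Delta_p\Psi=Hr^{-p}\Psi^{p-1}\quad\text{in }\R^N_+ .
\end{equation}
We normalize $\phi(0)=1$. By the facts above, $\phi\in C^{1,\alpha}[0,\pi/2]$ and $\phi\asymp\cos\theta$. For $m=1$ we put $\theta=0$ and $\phi=1$, and all angular derivatives and angular corrections below are zero; \eqref{Psi} still holds.

If $\gamma\neq0$, then $|\n\Psi|\asymp1$ for $r\asymp1$. If $\gamma=0$, then $p=m$ is an integer, and integrating $(\sin^{m-2}\theta\,|\phi'|^{p-2}\phi')'=-H\sin^{m-2}\theta\,\phi^{p-1}$ gives
\begin{equation}\label{deg}
|\phi'(\theta)|^{p-1}\asymp\theta .
\end{equation}
To cover this degenerate case we put $\varpi=|y'|$ if $p=m\ge3$, and $\varpi=1$ otherwise. In all cases $1/\varpi$ is locally integrable.

Let $w_0=\log\phi$ and $\xi_0=r\n\log\Psi=-\gamma e_r+w_0'e_\theta$. For $\beta>0$ define $w_\beta(\theta)$ by $w_\beta(0)=0$ and the requirement that
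\[
A(\xi_\beta)-A(\xi_0)\ \text{ is parallel to }e_r,\qquad\text{where }\ \xi_\beta=(\beta-\gamma)e_r+w_\beta'e_\theta .
\]
This determines a continuous $w_\beta'$, because the $e_\theta$-component of $A(\xi_\beta)$ is an increasing bijective function of $w_\beta'$. Put $\Psi_\beta=r^{\beta-\gamma}e^{w_\beta}$.

\begin{Lemma}\label{family}
For $\beta\ge0$ we have $|w_\beta'-w_0'|\le C\beta$ and
\[
-\Delta_p\Psi_\beta=(H-G_\beta)r^{-p}\Psi_\beta^{p-1},\qquad G_\beta=R(\xi_0,\xi_\beta).
\]
Here $G_0=0$ and $G_\beta\asymp\beta^2(|\xi_0|+\beta)^{p-2}$ for $\beta>0$. Moreover $w_\beta=w_0+\beta\chi+\varrho_\beta$, where $\chi(\theta)$ is Lipschitz, $\chi(0)=0$, and $|\partial_\beta\varrho_\beta|\le C\beta$ for small $\beta$. If $\gamma=0$, then $\chi\equiv0$.
\end{Lemma}

\begin{proof}
Where $w_0'=0$, all $w_\beta'$ vanish. Elsewhere, implicit differentiation gives
\[
\partial_\beta w_\beta'=-\frac{(p-2)(\beta-\gamma)w_\beta'}{(\beta-\gamma)^2+(p-1)(w_\beta')^2}.
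\]
Hence $|\partial_\beta w_\beta'|\le C$ and $|\partial_\beta^2w_\beta'|\le C|p-2|/|\xi_\beta|$. If $\gamma\ne0$, then $|\xi_\beta|\ge|\gamma|/2$ for small $\beta$. If $p=m\ge3$, then $|A(\xi_\beta)|\ge|A(\xi_0)|$, so $|\xi_\beta|\ge|w_0'|\ge c\sqrt\theta$ by \eqref{deg}. Integration in $\theta$ gives the assertions on $w_\beta$, with $\chi=\partial_\beta w_\beta|_{\beta=0}$.

For $U>0$ one has $U^{1-p}\Delta_pU=\dv A(\n\log U)+(p-1)|\n\log U|^p$. Write $A(\xi_\beta)-A(\xi_0)=Y(\theta)e_r$. Since $\dv(r^{1-p}Ye_r)=p\gamma r^{-p}Y$ in distributions,
\[
G_\beta=p\gamma Y+(p-1)(|\xi_\beta|^p-|\xi_0|^p).
\]
Now $\gamma Y=|\xi_0|^p-A(\xi_\beta)\cdot\xi_0$, so $G_\beta=R(\xi_0,\xi_\beta)$. Its size follows from \eqref{elem} and $|\xi_\beta-\xi_0|\asymp\beta$.
\end{proof}

In place of $\log r$ we use the variable
\[
s=\log r+\chi(\theta),\qquad\text{so that}\qquad\Psi_\beta=\Psi\exp(\beta s+\varrho_\beta).
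\]
For $h=h(s,z)$ put
\[
\cD h=(h_s,\,e^s\n_zh),\qquad \cL_lh=h_{ss}+l\,e^{2s}\Delta_zh .
\]
Let $\mathbb A=DA(\n\Psi)$. It is symmetric, its eigenvalues are comparable to $|\n\Psi|^{p-2}$, and it acts as $|\n\Psi|^{p-2}I$ on the $z$-directions. Differentiating the definition of $\xi_\beta$ at $\beta=0$ shows that $\mathbb A\n s$ is parallel to $e_r$. The field $\Psi^2\mathbb A\n s$ is also homogeneous of degree $1-m$ in $y$, so it is divergence free. Therefore
\begin{equation}\label{lin}
\dv(\Psi^2\mathbb A\n h)=\Psi^2(\mathbb A\n s\cdot\n s)\,\cL_{l(\theta)}h,\qquad \mathbb A\n s\cdot\n s\asymp r^{-2}|\n\Psi|^{p-2},
\end{equation}
where $\Lambda^{-1}\le l(\theta)\le\Lambda$ for some $\Lambda=\Lambda(m,p)\ge1$. From now on, an inequality for $\cL h$ means that it holds for $\cL_lh$ for all $l\in[\Lambda^{-1},\Lambda]$.

\begin{Lemma}\label{flux}
On an open subset of $\R^N_+\cap\{1/2<r<2\}$ let $W=\Psi_\beta e^f$, where $f(s,z)$ is smooth, $|f|\le1$ and $|\cD f|\le\ell$. Suppose that $\beta+\ell$ is small, and that $\beta=0$ or $\ell\le\beta/2$. Then
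\begin{equation}\label{nondeg}
W\asymp y_1,\quad|\n W|\le C,\quad c\varpi\le|\n W|^{p-2}\le C,\quad G_\beta W^{p-1}\ge c\beta^2\Psi|\n\Psi|^{p-2}.
\end{equation}
Moreover, there are a field $X=A(\n W)+O((\beta+\ell)\ell)$ and a function $\mathsf c\asymp1$ such that
\[
-\dv X=(H-G_\beta)r^{-p}W^{p-1}-\mathsf c\,\Psi|\n\Psi|^{p-2}\cL_{l(\theta)}f+O((\beta+\ell)\ell).
\]
\end{Lemma}

\begin{proof}
In \eqref{nondeg} only the lower bound for $|\n W|^{p-2}$ when $p=m\ge3$ needs comment. In that case $\chi=0$, so $r|\n\log W|\ge|\xi_\beta|/2\ge|w_0'|/2$, and \eqref{deg} applies.

Put $P=(W/\Psi)^{p-1}$ and $\upsilon=\Psi\n\log(\Psi_\beta/\Psi)$. Then $|\upsilon|\le C\beta$, $|\n P|\le C(\beta+\ell)$, and
\[
A(\n W)=PA(\n\Psi+\upsilon+\Psi\n f),\qquad e^{(p-1)f}A(\n\Psi_\beta)=PA(\n\Psi+\upsilon).
\]
The matrix $DA$ is Lipschitz near the range of $\n\Psi$, because $|\n\Psi|\asymp1$, or $p=2$, or $p\ge3$. Hence
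\[
X=e^{(p-1)f}A(\n\Psi_\beta)+P\Psi\mathbb A\n f
\]
differs from $A(\n W)$ by $O((\beta+\ell)\ell)$. Since $\mathbb A\n\Psi=(p-1)A(\n\Psi)$,
\begin{align*}
\dv X={}&e^{(p-1)f}\Delta_p\Psi_\beta+P\Psi^{-1}\dv(\Psi^2\mathbb A\n f)\\
&+(p-1)P\big(A(\n\Psi+\upsilon)-A(\n\Psi)\big)\cdot\n f+\Psi\n P\cdot\mathbb A\n f .
\end{align*}
The second line is $O((\beta+\ell)\ell)$. Lemma \ref{family} and \eqref{lin} evaluate the first.
\end{proof}

\subsection{A comparison lemma}
For $x\in\Om$ put
\[
B_x=\Om\cap B(x,\tfrac18\delta(x)),\qquad Q_x=\Om\cap B(x,\tfrac12\delta(x)),\qquad
[f]_x=\Big(\delta(x)^{-N}\int_{B_x}f^2\Big)^{1/2}.
\]
Fix $K\ge1$ and $\e>0$, and let $\cW\ge0$ and $\cT>0$ be measurable functions. The function $\cT$ measures the error that we tolerate. Suppose that there are $\sigma\in\Sig$, a smooth function $h(s,z)$ and a number $g\in(0,1]$ such that, in the chart $F_\sigma$,
\begin{equation}\label{B0}
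\omega(|x-\sigma|)\le\e g,\qquad\text{and on }Q_x:\quad|\cD h|\le\e,\quad K^{-1}\cT\le g\,\delta^{-\gamma}e^h\le K\cT .
\end{equation}
We call $(\cW,\cT)$ an \emph{upper barrier at $x$} if in addition, on $Q_x$,
\begin{equation}\label{BU}
\begin{gathered}
|\cW-\Psi e^h|\le\e\cT,\qquad|\cD h|^2\le\e g,\qquad V\ge-\e g,\\
\cL h\le0,\qquad\cL h\le-g\ \text{ wherever }V<g .
\end{gathered}
\end{equation}
We call it a \emph{lower barrier at $x$} if instead $\beta:=h_s(x)>0$, $g=\beta^2$ and, on $Q_x$,
\begin{equation}\label{BL}
\cW=\Psi\exp(h+\varrho_{h_s}),\qquad|\cD(h-\beta s)|\le\e\beta,\qquad V\le\e g,\qquad\cL h\ge-\e g .
\end{equation}
The choice of $\sigma$, $h$ and $g$ may depend on $x$.

\begin{Lemma}\label{comp}
Given $K$, the following holds for all small $\e$, independently of $V$. Let $\cG\subset\Om$ satisfy $\inf_\cG\delta>0$, and put $\cG^*=\bigcup_{x\in\cG}Q_x$. Let $\cW$ and $1/\cT$ be bounded on $\cG^*$, and let $u\in W_0^{1,p}(\Om)$. Assume one of the following:
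\begin{enumerate}
\item[$(+)$] $u\ge0$ is a subsolution of \eqref{E}, and $(\cW,\cT)$ is an upper barrier at each point of $\cG$;
\item[$(-)$] $u>0$ is a solution of \eqref{E}, and $(\cW,\cT)$ is a lower barrier at each point of $\cG$.
\end{enumerate}
If the inequality
\begin{equation}\label{tol}
\big[(\pm(u-\cW))_+\big]_x\le\sqrt\e\,\cT(x)
\end{equation}
holds for all $x\in\cG^*\setminus\cG$, then it holds for all $x\in\cG$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} \emph{If $x\in\cG$ and \eqref{tol} holds at all points of $Q_x$, then it holds at $x$ with the right side halved.}

Constants in this step may depend on $K$ but not on $\e$ or $g$. Dilate the chart so that $r(x)=1$, and normalize $u,\cW,\cT,h$ so that $h(x)=0$. The operators $\cD$ and $\cL$ are unchanged, and now $\cT\asymp g$. With $Z_\rho=\R^N_+\cap B(x,\rho)$ we have $B_x\subset Z_{1/6}$ and $Z_{2/5}\subset Q_x$.

Apply Lemma \ref{flux} with $\beta=0$, $f=h$, $\ell=\sqrt{\e g}$ in case $(+)$, and with $f=h-\beta s$, $\ell=\e\beta$ in case $(-)$. In both cases
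\[
(\beta+\ell)\ell\le2\e g,\qquad|\cW-W|\le C\e g .
\]
In case $(-)$ the second bound comes from $|\partial_\beta\varrho_\beta|\le C\beta$. Put $v=(\pm(u-W))_+$ and $\nu=\sqrt\e\,g$. A bounded number of sets $B_{x'}$ with $x'\in Q_x$ cover $Q_x$, so $\|v\|_{L^2(Z_{2/5})}\le C\nu$. Also $v\le C$ in $Z_{1/3}$, by local boundedness in case $(+)$ and because $v\le W$ in case $(-)$. It suffices to show that $\|v\|_{L^2(Z_{1/6})}/\nu\to0$ uniformly as $\e\to0$.

Let $\mathcal N=\min\{\Psi^{p-1},\Psi|\n\Psi|^{p-2}\}$, which is positive almost everywhere. From \eqref{Eflat}, Lemma \ref{flux} and either \eqref{BU} or \eqref{BL}, we get
\begin{equation}\label{diff}
\mp\dv\big(\bA(\n u)-\bA(\n W)\big)+cg\mathcal N\le C|u^{p-1}-W^{p-1}|+C\nu+\dv F,\qquad|F|\le C\nu .
\end{equation}
Let $\bar p=\max\{p,2\}$, and let $\zeta\in C_c^\infty(B(x,1/3))$ be a cutoff equal to $1$ on $Z_{1/6}$. We test \eqref{diff} with $\zeta^{\bar p}v$, which vanishes on $\{y_1=0\}$. The principal term controls $\int\zeta^{\bar p}\cE$, where
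\[
\cE=|\n v|^2(|\n u|+|\n W|)^{p-2}.
\]
By \eqref{nondeg}, $\cE\ge c\varpi|\n v|^2$ if $p\ge2$, and $\cE\ge c\min\{|\n v|^2,|\n v|^p\}$ if $p<2$. So for every $\iota>0$,
\begin{equation}\label{young}
t|\n v|\le\iota\cE+C_\iota t^2/\varpi\qquad\text{for }0\le t\le C .
\end{equation}
Three terms need an estimate.
\begin{itemize}
\item The term containing $F$ is handled by \eqref{young} with $t=\nu$, since $1/\varpi$ is integrable.
\item On $\{v>0\}$, $|\bA(\n u)-\bA(\n W)|$ is at most $C\cE^{1/2}$ if $p\le2$, and at most $C(\cE^{1/2}+\cE^{1-1/p})$ if $p>2$. As $v$ is bounded, the term in which this difference multiplies $\n\zeta$ is at most $\int(\iota\zeta^{\bar p}\cE+C_\iota v^2)$.
\item If $p\ge2$, then $|u^{p-1}-W^{p-1}|v\le Cv^2$. If $p<2$, it is at most $W^{p-2}v^2\le Cy_1^{p-2}v^2$. Integration by parts gives $\int y_1^{p-2}\zeta^2v^2\le C\int|\n(\zeta^2v^2)|$, and we use \eqref{young} with $t=v$.
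\end{itemize}
Choosing $\iota$ small, we obtain
\[
\int\zeta^{\bar p}\cE+g\int\zeta^{\bar p}\mathcal Nv\le C\nu^2 .
\]
Put $\psi=\zeta^{\bar p}v^2/\nu^2$. Using \eqref{young} with $t=\varpi^{1/2}v$, we find
\[
\int\psi+\int\varpi^{1/2}|\n\psi|\le C,\qquad\int_{Z_{1/6}}\mathcal N\sqrt\psi\le C\sqrt\e .
\]
If $\varpi=|y'|$, integration by parts against the field $y'/|y'|^{1/2}$ also gives $\int\varpi^{-1/2}\psi\le C$. This bound and Sobolev's inequality away from $\{\varpi=0\}$ show that the functions $\psi$ are uniformly integrable. The second estimate shows that $\psi\to0$ in measure on $Z_{1/6}$, uniformly as $\e\to0$. Hence $\int_{Z_{1/6}}\psi\to0$, as required.

\textbf{Step 2.} Replace $u$ by $Mu$, with $0\le M\le1$ in case $(+)$ and $M\ge1$ in case $(-)$. Then \eqref{tol} remains true on $\cG^*\setminus\cG$. On $\cG$ it is true for $M=0$ in case $(+)$. In case $(-)$ it is true on $\cG$ for large $M$, by dominated convergence. The ratio of the two sides of \eqref{tol} is Lipschitz in $M$, uniformly in $x\in\cG$. Step 1 therefore lets us move $M$ to $1$ in steps of fixed length.
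\end{proof}

\subsection{Construction of sub- and supersolutions for $\cL$}
Put
\[
\tau=\tfrac12\log\big(e^{2s}+|z|^2/\Lambda\big),\qquad q=e^{s-\tau}\in(0,1].
\]
In the chart $F_\sigma$ we have $e^\tau\asymp|x-\sigma|$. The factor $1/\Lambda$ makes $\tau$ a subsolution of all the operators $\cL_l$ at once. A linear change of variables is used for a similar purpose in \cite{PPS}. We have $|\cD\tau|+|\cD q|\le Cq$. Thus on each $Q_x$, $q$ varies by a bounded factor and $\tau$ oscillates by at most $Cq$.

\begin{Lemma}\label{calc}
There are $a_0,c_1\in(0,1)$ with the following property. Let $\Phi(\tau)$ and $E(\tau)$ satisfy $|\Phi''|+|\Phi'''|+|E''|+|E'''|\le a_0E'$, and put
\[
h^\pm=\Phi(\tau)+\Phi'(\tau)(s-\tau)\pm\big(E(\tau)+c_1E'(\tau)q\big).
\]
Then $\pm\cL h^\pm\ge\frac12c_1E'q$ and $|\cD h^\pm-(\Phi',0)|\le CE'\sqrt q$.
\end{Lemma}

\begin{proof}
With $l'=l/\Lambda\in[\Lambda^{-2},1]$, direct computation gives
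\[
\cL_l\tau=q^2\big(2(1-l')(1-q^2)+l'k\big),\qquad
\cL_lq=q\big((1-q^2)^2+l'q^2(1-q^2)-\cL_l\tau\big).
\]
As $k\ge1$, we get $\Lambda^{-2}q^2\le\cL\tau\le(k+2)q^2$ and $\cL q\ge q-(k+4)q^3$. Thus $\cL(\tau+c_1q)\ge c_1q$ for $c_1=\Lambda^{-2}/(k+4)$. Since $s-\tau=\log q$, the chain rule gives
\[
\cL_lh^\pm=\pm E'\cL_l(\tau+c_1q)+O(a_0E'q),\qquad
\cD h^\pm=(\Phi',0)+O\big(E'q(1+|\log q|)\big).
\]
It remains to choose $a_0$ small.
\end{proof}

\section{Existence of $\lambda^*$}\label{s3}

In this section and in Lemmas \ref{agmon} and \ref{compact}, $\omega$ satisfies \eqref{D1}, and $\Om$, $\Sig$, $a$ are as in Section \ref{s2}. Of $b$ and $\eta$ we require only continuity, \eqref{weights}, and
\begin{equation}\label{weak}
\kappa\ge-C\omega(\delta),\qquad\eta\le C\omega(\delta)\qquad\text{in }\Om .
\end{equation}
Data of class $\omega$ satisfy \eqref{weak}.

\begin{Lemma}\label{upper}
Given $C_0$, there are $\delta_0,C>0$ with the following property. Let $V\ge-C_0\omega(\delta)$, and let $u\in W_0^{1,p}(\Om)$ be a nonnegative subsolution of \eqref{E} that vanishes near $\Sig$. Then
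\[
u\le C\delta^{-\gamma}\|u\|_{L^p(\{\delta>\delta_0\})}\quad\text{in }\Om .
\]
\end{Lemma}

\begin{proof}
For a large number $L$ and $s\le-1$, put
\[
h(s)=-L\sum_{j\ge0}4^j\omega_j\exp(2^{-j}s).
\]
By \eqref{D1}, $h$ and its derivatives tend to $0$ as $s\to-\infty$. Moreover
\[
-h''(s)\ge e^{-2}L\,\omega(e^s),\qquad|h'''|\le|h''|,\qquad(h')^2\le|h|\,|h''| .
\]
The first inequality uses the term with $2^j\le-s<2^{j+1}$, and the last is the Cauchy--Schwarz inequality.

Let $\vartheta(x)$ be the angle between $x-\pi(x)$ and the inner normal at $\pi(x)$, truncated at $\pi/2$. Put $\vartheta=0$ if $m=1$. Define
\[
\cW=\delta^{-\gamma}\phi(\vartheta)\exp h\big(\log\delta+\chi(\vartheta)\big),\qquad\cT=\delta^{-\gamma}|h''(\log\delta)| .
\]
Fix $x$ near $\Sig$, use the chart $F=F_{\pi(x)}$, and put $\bar\omega=\omega(\delta(x))$. If $x'=F(y,z)\in Q_x$ and $\pi(x')=F(0,z')$, then
\[
x'-\pi(x')=(y,z-z')+O(\bar\omega r).
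\]
This vector is normal to $\Sig$ at $\pi(x')$, so $z-z'=O(\bar\omega r)$. Hence $\vartheta=\theta+O(\bar\omega)$ on $Q_x$. Since $\phi$ and $\chi$ are Lipschitz, for small $\delta(x)$ we get
\[
|\cW-\Psi e^h|\le C\bar\omega\,\delta^{-\gamma}\le CL^{-1}\cT\quad\text{on }Q_x .
\]
Take $g=\inf_{Q_x}|h''|$. Where $|h|\le1$, the last condition in \eqref{B0} holds with $K$ independent of $L$. Fix $\e$ as in Lemma \ref{comp}, then $L$ large, then $\delta_1$ small. The inequalities above show that $(\cW,\cT)$ is an upper barrier at every point with $\delta<\delta_1$.

Let $u=0$ on $\{\delta<2\delta_2\}$, put $\cG=\{\delta_2<\delta<\delta_1\}$, and take $\delta_0=\delta_1/2$. By homogeneity it suffices to prove $u\le C\delta^{-\gamma}$ when $\|u\|_{L^p(\{\delta>\delta_0\})}\le1$. Then $u\le C$ on $\{\delta>3\delta_1/4\}$. So $cu$ satisfies \eqref{tol} on $\cG^*\setminus\cG$, with $c>0$ independent of $u$ and $\delta_2$. Lemma \ref{comp} gives $[u]_x\le C\delta(x)^{-\gamma}$, and local boundedness completes the proof.
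\end{proof}

Let $\mu_{\lambda,n}$ be the infimum of the quotient in \eqref{mu} over $W_0^{1,p}(\Om\cap\{\delta>1/n\})$. It decreases to $\mu_\lambda$ as $n\to\infty$, and it is attained by some $u_{\lambda,n}\ge0$. Extended by zero, $u_{\lambda,n}$ is a subsolution of \eqref{E}, with $V$ given by \eqref{V} and $\mu=\mu_{\lambda,n}$. If $\mu_{\lambda,n}\le H$, then \eqref{weak} and Lemma \ref{upper} allow us to normalize it so that
\begin{equation}\label{norm}
\|u_{\lambda,n}\|_{L^p(\{\delta>\delta_0\})}=1,\qquad u_{\lambda,n}\le C\delta^{-\gamma}.
\end{equation}
The constants $\delta_0$ and $C$ are uniform in $n$, and in $\lambda$ bounded above.

\begin{Lemma}\label{star}
There is $\lambda^*\in\R$ for which \eqref{thr} holds. No minimizer exists for $\lambda<\lambda^*$.
\end{Lemma}

\begin{proof}
The function $\lambda\mapsto\mu_\lambda$ is finite, concave and nonincreasing, and it tends to $-\infty$ as $\lambda\to+\infty$. As in \cite{BM,FM}, concentrating test functions for \eqref{model} at a point of $\Sig$ where $a=b$ gives $\mu_\lambda\le H$.

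Suppose that $\lambda<0$ and $\mu_\lambda<H$. For large $n$, the function $u=u_{\lambda,n}$ satisfies \eqref{norm} with constants independent of $\lambda$. Test its equation with $\zeta^pu$, where $\zeta=1$ on $\{\delta>\delta_0\}$ and $\zeta=0$ on $\{\delta<\delta_0/2\}$. This gives
\[
c|\lambda|\le|\lambda|\int\eta\,\delta^{-p}\zeta^pu^p\le C\int_{\{\delta>\delta_0/2\}}u^p\le C .
\]
Hence $\mu_\lambda=H$ for very negative $\lambda$, and \eqref{thr} follows. A minimizer for some $\lambda<\lambda^*$, used as a test function at $\lambda^*$, would give $\mu_{\lambda^*}<H$.
\end{proof}

\section{Non-existence result}\label{s4}

To apply Lemma \ref{comp} from below, we first need a rough lower bound for positive solutions. We derive it from the model equation. Let $\mathcal P$ be the set of positive solutions of \eqref{Psi} in $\R^N_+$, with no boundary condition. It is invariant under dilations, translations in $z$ and multiplication by positive constants.

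\begin{Lemma}\label{strict}
Let $\beta>0$ and $Z=\R^N_+\cap\{1/2<r<2,\ |z|<1\}$. There is $c_0>0$ such that every $U\in\mathcal P$ with $U\ge\Psi_\beta$ in $Z$ satisfies $U\ge(1+c_0)\Psi_\beta$ on $\R^N_+\cap\{r=1,\ z=0\}$.
\end{Lemma}

\begin{proof}
Let $W$ solve $-\Delta_pW=Hr^{-p}\Psi_\beta^{p-1}$ in $Z$, with $W=\Psi_\beta$ on $\partial Z$. Weak comparison gives $\Psi_\beta\le W\le U$. So it suffices to prove the conclusion for $W$.

Suppose that $W(x_0)=\Psi_\beta(x_0)$ at some $x_0\in Z$. On a ball $B=B(x_0,\rho)\Subset Z$ we have $\Delta_p\Psi_\beta-\Delta_pW\ge c>0$, by Lemma \ref{family}. For small $t>0$ put
\[
\psi=\Psi_\beta-W-t|x-x_0|^2,\qquad S(l)=\int_B(\psi+l)_+\quad(0<l\le t\rho^2).
\]
Let $p_0=\min\{p,2\}$. For bounded vectors, \eqref{elem} gives
\[
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge c|A(\xi)-A(\xi')|^{p_0/(p_0-1)} .
\]
By Young's inequality, $(A(\n\Psi_\beta)-A(\n W))\cdot\n\psi\ge-Ct^{p_0}$ in $B$. Testing with $(\psi+l)_+$ therefore gives
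\[
S(l)\le Ct^{p_0}|\{\psi>-l\}|=Ct^{p_0}S'(l)\quad\text{for a.e. }l.
\]
Hence $S(t\rho^2/2)\le C\exp(-ct^{1-p_0})$. But $\psi$ is Lipschitz uniformly in $t$ and $\psi(x_0)=0$, so $S(t\rho^2/2)\ge ct^{N+1}$. This is impossible for small $t$. Thus $W>\Psi_\beta$ in $Z$.

If $m\ge2$, consider a point with $y_1=0$, $r=1$, $z=0$. Near it both functions have bounded $p$-Laplacian, so they are $C^{1,\alpha}$ up to $\{y_1=0\}$. Their gradients at the point are positive multiples of $e_1$. Thus, near the point, $W-\Psi_\beta$ is a positive supersolution of a uniformly elliptic linear equation with H\"older coefficients. By Hopf's lemma its derivative in $y_1$ at the point is positive. Compactness of the closed half-sphere finishes the proof.
\end{proof}

\begin{Lemma}\label{liou}
For $T>0$ put
\[
\mathsf m(T)=\sup_{U\in\mathcal P}\log\frac{e^{\gamma T}U(e_1)}{U(e^{-T}e_1)} .
\]
Then $\inf_{T>0}\mathsf m(T)/T\le0$.
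\end{Lemma}

\begin{proof}
The function $\mathsf m$ is subadditive, and it is locally bounded by Harnack's inequality. So $\mathsf m(T)/T$ converges, as $T\to\infty$, to its infimum $\beta$. Suppose that $\beta>0$. Choose $U_n\in\mathcal P$ with $U_n(e_1)=1$ such that $f_n=\log(U_n/\Psi_\beta)$ satisfies $f_n(e^{-n}e_1)\le1$.

Write $t=-\log r$, and consider the region $0\le t\le2n$, $|z|\le1$. Harnack's inequality and Hopf's lemma give there
\[
U_n(y,z)\ge c\cos\theta\;U_n(re_1,z)\ge c\cos\theta\;e^{\gamma t-\mathsf m(t)} .
\]
Since $e^{w_\beta}\le C\cos\theta$, we get $f_n\ge-n\e_n$ in this region, with $\e_n\to0$. We may assume that $n\e_n\ge2$.

Let $P_n=8\e_n(|t-n|+n|z|)$, and let $x_n$ minimize $f_n+P_n$ over the region up to an error $1/n$. Then $P_n(x_n)\le2n\e_n$, that is, $|t_n-n|+n|z_n|\le n/4$. For large $n$, the dilated and translated copy $e^{-t_n}Z+(0,z_n)$ of $Z$ therefore lies in the region, and $P_n$ oscillates by $o(1)$ on it. Hence $f_n\ge f_n(x_n)-o(1)$ on this copy. Lemma \ref{strict} gives $f_n(x_n)\ge f_n(x_n)-o(1)+\log(1+c_0)$, a contradiction.
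\end{proof}

Fix a point $x_*\in\Om$.

\begin{Lemma}\label{rough}
For every $\beta_0>0$ there is $\e_0>0$ with the following property. Let $u>0$ solve \eqref{E}, with $u(x_*)\ge1$ and $|V|\le C_0$. Suppose that $|V|\le\e_0$ in $\Om\cap B(\sigma,3\rho)$, where $\sigma\in\Sig$ and $\rho\le1$. Then for every $\iota>0$,
\[
u\ge c\,\delta^{\beta_0-\gamma}\quad\text{in }\Om\cap B(\sigma,\rho)\cap\{d\ge\iota\delta\}.
\]
The constant $c>0$ depends on $\beta_0,C_0,\rho,\iota$, but not on $u$, $V$ or $\sigma$.
\end{Lemma}

\begin{proof}
Choose $T$ with $\mathsf m(T)<\beta_0T$. We claim that, if $\e_0$ is small,
\[
u\big(F_{\sigma'}(e^{-T}re_1)\big)\ge e^{(\gamma-\beta_0)T}u\big(F_{\sigma'}(re_1)\big)
\quad\text{for }\sigma'\in\Sig\cap B(\sigma,2\rho),\ r\le\e_0\rho .
\]
Otherwise take counterexamples with $\e_0\to0$. By Harnack's inequality and \eqref{Eflat}, a subsequence of the functions $u(F_{\sigma'}(r\,\cdot))/u(F_{\sigma'}(re_1))$ converges locally uniformly to an element of $\mathcal P$. This element contradicts the choice of $T$.

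Iterate the claim from $r=\e_0\rho$, where Harnack's inequality bounds $u$ from below. This gives the lemma on the curves $r\mapsto F_{\sigma'}(re_1)$. Harnack chains of bounded length extend it to the stated set.
\end{proof}

We now remove the loss in the exponent. This is the only step that needs \eqref{D2}.

\begin{Lemma}\label{lower}
Assume \eqref{D2}. Let $u\in W_0^{1,p}(\Om)$ be a positive solution of \eqref{E} with $u(x_*)\ge1$. Suppose that, for some $\sigma\in\Sig$ and $0<\kappa_0\le C_0$,
\[
|V(x)|\le C_0\big(\kappa_0+\omega(|x-\sigma|)\big)\quad\text{in }\Om .
\]
Then $u(F_\sigma(re_1))\ge c\,r^{-\gamma+C\sqrt{\kappa_0}}$ for $0<r<r_1$. The positive constants $c,C,r_1$ depend on $C_0$, but not on $u$, $V$, $\sigma$ or $\kappa_0$.
\end{Lemma}

\begin{proof}
Harnack chains give $u(F_\sigma(re_1))\ge cr^C$. So we may assume that $\kappa_0\le\kappa_1$, where $\kappa_1$ is a small constant fixed below.

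\textbf{Step 1: the barrier.} Fix a small $\e$ admissible in Lemma \ref{comp} for $K=4$. Let $\e_1$ be a small multiple of $\e$, and choose $j_1$ with $a_1:=2^{-j_1}\le a_0\e_1/4$. By \eqref{D2}, the function
\[
\alpha(\tau)=\sum_{j\ge j_1}\sqrt{\omega_j}\,\exp(2^{-j}\tau)
\]
is integrable on $(-\infty,0)$. It tends to $0$ at $-\infty$, and $\alpha(\tau)\ge e^{-2}\sqrt{\omega(e^\tau)}$ for $\tau\le-2^{j_1}$. For a large $L$ and a very negative $\tau_1$, define $\Phi$ and $E$ by
\[
\Phi'(\tau)=L\big(\sqrt{\kappa_0}+\alpha(\tau)\big)+\e_1e^{a_1(\tau-\tau_1)},\qquad\Phi(\tau_1)=0,\qquad E=\e_1\Phi .
\]
Since $0\le\Phi'',\Phi'''\le a_1\Phi'$, Lemma \ref{calc} applies.

All points used below satisfy $\tau\le\tau_1+C$, so they lie in $B(\sigma,\rho)$ with $\rho=Ce^{\tau_1}$. After $L$ is fixed, we choose $\tau_1$ and $\kappa_1$ so that two conditions hold. First, $L(\sqrt{\kappa_0}+\alpha)\le\e_1$ at these points. Second, Lemma \ref{rough} applies with this $\rho$ and $\beta_0=\e_1/2$.

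Let $s_1<\tau_1$ be arbitrary. Choose a smooth function $\psi(s)\le0$ such that
\[
\psi=0\ \text{ on }[s_1,\infty),\qquad0\le\psi'\le\e_1,\qquad\psi'=\e_1\ \text{ near }-\infty,\qquad|\psi''|\le\e_1\kappa_0 .
\]
In the chart $F_\sigma$ put
\[
h=h^++\psi(s),\qquad\cW=\Psi\exp(h+\varrho_{h_s}),\qquad\cT=h_s^2\,\delta^{-\gamma}e^h .
\]
Let $\tau(x)<\tau_1$ and $\beta=h_s(x)$. By Lemma \ref{calc}, $\Phi'(\tau(x))/2\le\beta\le C\e_1$, and on $Q_x$
\[
|\cD(h-\beta s)|\le C\e_1\beta,\qquad\cL h\ge-\e_1\kappa_0\ge-\e_1\beta^2,\qquad\omega(|x-\sigma|)+|V|\le CL^{-2}\beta^2 .
\]
Here $C$ does not depend on $\e_1$ or $L$. So for $\e_1$ small and $L$ large, $(\cW,\cT)$ is a lower barrier at $x$.

\textbf{Step 2: comparison.} Let $\cG=\{\tau<\tau_1,\ s>s_2\}$ with $s_2<s_1$, and let $x\in\cG^*\setminus\cG$. If $\tau(x)\ge\tau_1$, then $\Phi'\ge\e_1$ at $x$, and $h(x)\le C+\e_1(s-\tau_1)$. If $s(x)\le s_2$, then $h(x)\le C_\psi+\e_1s$. Choose $s_2$ very negative, depending on $\psi$. Then in both cases
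\[
h_s(x)\ge\e_1/2,\qquad e^{h(x)}\le C\delta(x)^{\e_1/2},
\]
with $C$ independent of $\psi$, $s_1$, $\sigma$ and $\kappa_0$.

On $B_x$ we have $\cW\le C(d/\delta)\,\delta^{-\gamma}e^{h(x)}$. So, for a small fixed $\iota$, the restriction of $\cW$ to $\{d<\iota\delta\}$ has $[\,\cdot\,]_x$-norm at most $\sqrt\e\,\cT(x)$. On the rest of $B_x$, Lemma \ref{rough} gives $\cW\le Mu$ with a uniform constant $M$. Thus $Mu$ satisfies \eqref{tol} on $\cG^*\setminus\cG$, and hence on $\cG$.

Take $x=F_\sigma(re_1)$ with $s_1<\log r<\tau_1$. At this point $s=\tau=\log r$, and
\[
[\cW]_x\ge c\,r^{-\gamma}e^{h(x)},\qquad\cT(x)\le C\e^2r^{-\gamma}e^{h(x)}.
\]
As $\e$ is small, \eqref{tol} and Harnack's inequality give $u(x)\ge c\,r^{-\gamma}e^{h(x)}$. Because $\alpha$ is integrable,
\[
h(x)\ge(1+\e_1)\Phi(\log r)\ge2L\sqrt{\kappa_0}\,\log r-C .
\]
Since $s_1$ was arbitrary, the lemma follows.
\end{proof}

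\begin{Theorem}\label{nonex}
Let the data be of class $\omega$ and assume \eqref{D2}. If $\lambda^*\le\lambda\le\lambda^*+1$ and $u\ge0$ is a minimizer for $\mu_\lambda$, then
\[
\int_\Om u^p\delta^{-p}\ge c\,u(x_*)^p\,I_k(H-\mu_\lambda),
\]
with $c>0$ independent of $\lambda$ and $u$. In particular, $\mu_{\lambda^*}$ is not attained if $I_k=\infty$.
\end{Theorem}

\begin{proof}
By Harnack's inequality $u>0$, and we normalize $u(x_*)=1$. By \eqref{V}, Lemma \ref{lower} applies at every $\sigma\in\Sig$ with $\kappa_0=\kappa(\sigma)+H-\mu_\lambda+\iota$, for any $\iota\in(0,1)$. For $i\ge i_0$, the balls $B_{x_i}$ with $x_i=F_\sigma(2^{-i}e_1)$ are disjoint and lie in $\mathcal C(\sigma)$. Since $p\gamma+p+k=N$, Harnack's inequality gives
\[
\int_{\mathcal C(\sigma)}u^p\delta^{-p-k}\ge c\sum_{i\ge i_0}2^{-ipC\sqrt{\kappa_0}}\ge\frac c{\sqrt{\kappa_0}} .
\]
Integrate over $\Sig$, use \eqref{cone}, and let $\iota\to0$. The last assertion follows from Hardy's inequality, because the absolute value of a minimizer is a minimizer.
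\end{proof}

\section{Existence of minimizers for $\mu_\lambda$}\label{s5}

We return to the assumptions of Section \ref{s3} and write $t=\log(1/\delta)$. Condition \eqref{D1} implies that $\omega(e^{-T})\le CT^{-2}$ for $T\ge1$.

\begin{Lemma}\label{agmon}
Given $C_0$, there are $L,T_0\ge1$ with the following property. Let $V\ge-C_0\omega(\delta)$, and let $u\in W_0^{1,p}(\Om)$ be a nonnegative subsolution of \eqref{E}. Then for $T\ge T_0$,
\[
\int_{\{t>2T\}}\frac{u^p}{\delta^p}\le\int_{\{t>2T,\ Vt^2\le L\}}\frac{u^p}{\delta^p}+\frac12\int_{\{t>T\}}\frac{u^p}{\delta^p}.
\]
\end{Lemma}

\begin{proof}
We first show that, for large $T$,
\begin{equation}\label{layer}
\int_{\{T<t\le2T\}}V_+\frac{u^p}{\delta^p}\le\frac C{T^2}\int_{\{T/2<t\le4T\}}\frac{u^p}{\delta^p}.
\end{equation}
Let $\rho=e^{-T/2}$ and $\sigma\in\Sig$. Choose a cutoff $\zeta$ equal to $1$ on $B(\sigma,2\rho)\cap\{T\le t\le2T\}$ and supported in $S=B(\sigma,3\rho)\cap\{3T/4\le t\le3T\}$. Since $\delta/\rho\le e^{-T/4}$ on $S$, we may require $|\n\zeta|\le C/(T\delta)$. In the chart $F_\sigma$, the errors in \eqref{Eflat} are $O(T^{-2})$ on $S$.

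Test the inequality for $u$ with $\zeta^2u$, test \eqref{Psi} with $\zeta^2u^p/\Psi^{p-1}$, and subtract. The second test is justified by density and Hardy's inequality, because $|\n\Psi|/\Psi\le C/y_1$. With $\xi=u\n\Psi/\Psi$ we obtain
\[
\int\zeta^2R(\n u,\xi)+\frac H2\int\zeta^2V_+\frac{u^p}{r^p}
\le2\int\zeta u|\n\zeta|\,|A(\n u)-A(\xi)|+\frac C{T^2}\int_S\Big(|\n u|^p+\frac{u^p}{r^p}\Big).
\]
By \eqref{elem}, the first term on the right is at most
\[
\int\zeta^2R(\n u,\xi)+\frac C{T^2}\int_{S\cap\{u>0\}}\frac{u^2}{r^2}(|\n u|+|\xi|)^{p-2}.
\]
The last integrand is at most $C(|\n u|^p+u^pd^{-p})$. For $p\ge2$ this follows from $|\xi|\le Cu/d$. For $p<2$ it follows from $|\xi|\ge|\gamma|u/r$ and $\gamma\ne0$.

Sum over a maximal $\rho$-separated set of points $\sigma$. The left side of \eqref{layer} is then bounded by $CT^{-2}\int_{\{3T/4\le t\le3T\}}(|\n u|^p+u^pd^{-p})$. Caccioppoli's and Hardy's inequalities, applied with a cutoff in $t$, give \eqref{layer}.

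Let $M_j$ be the integral of $u^p\delta^{-p}$ over $\{2^jT<t\le2^{j+1}T\}$. By \eqref{layer}, the part of $M_j$ coming from $\{Vt^2>L\}$ is at most $4CL^{-1}(M_{j-1}+M_j+M_{j+1})$. Take $L\ge24C$ and sum over $j\ge1$.
\end{proof}

Fix $\lambda\ge\lambda^*$ and put $\Gamma=H-\mu_\lambda$. Choose $\lambda_i\downarrow\lambda$ with $\lambda_i>\lambda^*$. Then choose $n_i$ so that $\mu_{\lambda_i,n_i}<H$ and $\mu_{\lambda_i,n_i}\to\mu_\lambda$. Let $u_i=u_{\lambda_i,n_i}$, normalized as in \eqref{norm}. By \eqref{V}, for large $i$ the corresponding potentials satisfy
\begin{equation}\label{Vi}
V_i\ge\kappa+c\Gamma-C\omega(\delta).
\end{equation}
Hence, for a suitable $L'$, all the sets $\{t>1,\ V_it^2\le L\}$ lie in
\[
\cZ=\{x\in\Om:\ t>1,\ (\kappa+c\Gamma)t^2\le L'\}.
\]

\begin{Lemma}\label{compact}
Suppose that $u_i^p\delta^{-p}\le\Theta$ on $\cZ$ for all large $i$, where $\Theta\in L^1(\cZ)$. Then $\mu_\lambda$ has a minimizer $u\ge0$ that satisfies \eqref{norm} and
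\[
\int_\Om u^p\delta^{-p}\le C\Big(1+\int_\cZ\Theta\Big).
\]
The constants are uniform for $\lambda$ in bounded sets.
\end{Lemma}

\begin{proof}
Let $M_i(T)=\int_{\{t>T\}}u_i^p\delta^{-p}$. Lemma \ref{agmon} gives
\[
M_i(2T)\le\int_{\cZ\cap\{t>2T\}}\Theta+\tfrac12M_i(T).
\]
By \eqref{norm}, $M_i(T_0)\le M_i(2T_0)+C$, so the stated bound holds for $u_i$. Taking the supremum over $i$ and letting $T\to\infty$, we also get $\sup_iM_i(T)\to0$.

The equations for $u_i$ now show that $(u_i)$ is bounded in $W_0^{1,p}(\Om)$. A subsequence converges weakly to some $u$. By Rellich's theorem and the uniform smallness of $M_i(T)$, $u_i/\delta\to u/\delta$ in $L^p(\Om)$. Thus $u$ satisfies \eqref{norm}, and it is a minimizer by weak lower semicontinuity.
\end{proof}

\begin{Theorem}\label{ex}
Let the data be of class $\omega$ and assume \eqref{D1}. If $\lambda\ge\lambda^*$ and $I_k(H-\mu_\lambda)<\infty$, then $\mu_\lambda$ has a minimizer $u\ge0$ that satisfies \eqref{norm} and
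\[
\int_\Om u^p\delta^{-p}\le C\,I_k(H-\mu_\lambda).
\]
The constants are uniform for $\lambda$ in bounded sets.
\end{Theorem}

\begin{proof}
By \eqref{norm} we may take $\Theta=C\delta^{-m}$. On $\mathcal C(\sigma)\cap\{t>1\}$ we have $|\kappa-\kappa(\sigma)|\le C\omega(\delta)\le Ct^{-2}$. So $t\le C(\kappa(\sigma)+\Gamma)^{-1/2}$ on $\cZ\cap\mathcal C(\sigma)$. By \eqref{cone},
\begin{equation}\label{vol}
\int_\cZ\delta^{-m}\le C\int_{\Sig}\int_{\cZ\cap\mathcal C(\sigma)}\delta^{-N}\,dx\,d\sigma\le C\,I_k(\Gamma).
\end{equation}
Apply Lemma \ref{compact}, noting that $I_k(\Gamma)\ge c$ for bounded $\Gamma$.
\end{proof}

\begin{Remark}
The existence statement needs no modulus of continuity for $b$ along $\Sig$. Suppose that $\Sig$ is $C^2$ and that $b$ is merely continuous, with $|b(x)-b(\pi(x))|\le C\omega(\delta(x))$. Then \eqref{weak} holds, and \eqref{vol} follows by integrating along the normal fibres. So Theorem \ref{ex} remains true.
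\end{Remark}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{star} gives $\lambda^*$ and non-attainment below it. For $\lambda>\lambda^*$ the integral $I_k(H-\mu_\lambda)$ is finite, and Theorem \ref{ex} gives a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The statements on attainment are Theorems \ref{ex} and \ref{nonex} at $\lambda=\lambda^*$. It remains to prove \eqref{rate}.

Let $\lambda^*<\lambda\le\lambda^*+1$, put $\Gamma_\lambda=H-\mu_\lambda$, and let $u$ be the minimizer from Theorem \ref{ex}. By \eqref{norm}, $u\ge c$ at some point of a fixed compact subset of $\Om$. So $u(x_*)\ge c$ by Harnack's inequality. Theorems \ref{nonex} and \ref{ex} then give $\int b\,u^p\delta^{-p}\asymp I_k(\Gamma_\lambda)$. Also $\int\eta\,u^p\delta^{-p}\asymp1$, by \eqref{norm} and $\int_\Om\omega(\delta)\delta^{-m}<\infty$.

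The quotient of $u$ is an affine function of the parameter, and it touches the concave function $\mu$ from above at $\lambda$. So at every point of differentiability,
\[
\frac{d\Gamma_\lambda}{d\lambda}=\frac{\int\eta\,u^p\delta^{-p}}{\int b\,u^p\delta^{-p}}\asymp\frac1{I_k(\Gamma_\lambda)} .
\]
Since $\Gamma_\lambda$ is convex and $\Gamma_{\lambda^*}=0$, integration gives
\[
\lambda-\lambda^*\asymp\int_0^{\Gamma_\lambda}I_k(\Gamma)\,d\Gamma
=2\int_{\Sig}\big(\sqrt{\kappa+\Gamma_\lambda}-\sqrt\kappa\big)\,d\sigma\asymp\Gamma_\lambda I_k(\Gamma_\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take smooth $\Om$ and $\Sig$ that coincide with $\R^N_+$ and $\{y=0\}$ in the unit ball. Near the origin we use translations as charts, and we define $s,\tau,q$ in the chart centred at $0$.

\textbf{Step 1: the weight.} Put $f_j=\min\{2^{-j},\sqrt{\omega_{j+1}}\}$. Since \eqref{D2} fails, $\sum2^jf_j=\infty$. Fix a nonzero $\zeta\in C_c^\infty(5/4,7/4)$ with $0\le\zeta\le1$. For $\tau<0$ define
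\[
f(\tau)=\sum_{j\ge1}f_j\,\zeta(-2^{-j}\tau),\qquad\Phi(\tau)=-\e_1\int_\tau^0f,\qquad E(\tau)=2|\tau|^{-1/2}.
\]
The constant $\e_1\in(0,1)$ is fixed in Step 2 and does not depend on the weight. We have $f\le C/|\tau|$, $|f'|+|f''|\le C/\tau^2$ and $E'=|\tau|^{-3/2}$. So Lemma \ref{calc} applies for very negative $\tau$.

Since $\Phi(-\infty)=-\infty$, there are radii $r_n=\exp(-2^{j_n})$, with $j_n$ strictly increasing positive integers, such that $\Phi(\log r_n)\le-n$. Put
\[
\mathcal A=\{0\}\cup\bigcup_n\{r_n\le|x|\le2r_n\},\qquad
\kappa(x)=\min\Big\{\frac12,\ |x|^{2k}+\omega(\dist(x,\mathcal A))\Big\},
\]
and let $b=1-\kappa$. Then $b\in C^{0,\omega}(\overline\Om)$, conditions \eqref{weights} hold, and
\[
I_k\ge\sum_n\int_{\{r_n\le|z|\le2r_n\}}|z|^{-k}\,dz=\infty .
\]
If $f(\tau(x))\ne0$, then $\frac542^j<-\tau<\frac742^j$ for some $j$. For large $j$ this gives $\dist(x,\mathcal A)\ge|x|/2\ge\exp(-2^{j+1})$. Hence
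\begin{equation}\label{kf}
\kappa\ge f(\tau)^2\quad\text{near the origin.}
\end{equation}

Because $\kappa\ge0$, the assumptions of Section \ref{s3} hold with the modulus $\omega_0(r)=r$. We apply all earlier lemmas with this modulus. Lemma \ref{star} gives $\lambda^*$. Let $u_i$ be the sequence of Section \ref{s5} for $\lambda=\lambda^*$. By \eqref{Vi}, $V_i\ge\kappa-C\delta$.

\textbf{Step 2: an improved upper bound.} We claim that, uniformly in $i$,
\begin{equation}\label{impr}
u_i\le C\delta^{-\gamma}e^{\Phi(\tau)}\quad\text{near the origin.}
\end{equation}
Let $h=h^-$ be given by Lemma \ref{calc}, so that $h\le\Phi(\tau)$. Put
\[
\mathfrak g=E'(\tau)q+f(\tau)^2,\qquad\cW=\Psi e^h,\qquad\cT=\mathfrak g\,\delta^{-\gamma}e^h .
\]
On $Q_x$ the oscillation of $f$ is at most $CE'q$, so $\mathfrak g$ varies by a bounded factor. Take $\sigma=\pi(x)$ and $g=\frac{c_1}4\inf_{Q_x}\mathfrak g$. The last condition in \eqref{B0} holds with $K$ independent of $\e_1$, and we fix $\e$ accordingly. On $Q_x$,
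\[
|\cD h|^2\le C(\e_1^2+E')g,\qquad\cL h\le-\tfrac12c_1E'q,
\]
and $\delta\asymp qe^\tau=o(g)$ as $\tau\to-\infty$. Where $E'q\ge\mathfrak g/2$, we have $\cL h\le-g$. Elsewhere \eqref{kf} gives $V_i\ge\mathfrak g/2-C\delta\ge g$. So if $\e_1$ is small and $\tau_1=-2^j$ with $j$ large, then $(\cW,\cT)$ is an upper barrier at every point with $\tau<\tau_1$.

By \eqref{norm}, $u_i\le C\Psi$ near the origin. To see this near $\{y_1=0\}$, rescale so that $r\asymp1$. Then compare $u_i$ in a half-ball with the solution of $-\Delta_pU=C$ having the same boundary values, and use the boundary gradient estimate.

Let $\cG=\{\tau<\tau_1,\ \delta>1/(2n_i)\}$ and $x\in\cG^*\setminus\cG$. Either $u_i=0$ on $B_x$, or $|\tau-\tau_1|\le C$ on $B_x$. In the second case $f=0$ on $B_x$, so $h\ge-C$ and $cu_i\le\cW$ there, with $c$ independent of $i$. Lemma \ref{comp} and local boundedness now give \eqref{impr}.

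\textbf{Step 3: integrability.} Here $\cZ=\{t>1,\ \kappa t^2\le L'\}$. Outside any neighbourhood of the origin $\kappa$ is bounded below, so that part of $\cZ$ stays away from $\Sig$. By \eqref{impr} and Lemma \ref{compact}, it remains to show that $|y|^{-m}e^{p\Phi(\tau)}$ is integrable on $\cZ$ near the origin.

On $\{|y|\ge|z|\}$ this function is at most $C|x|^{-m}$, which is integrable since $m<N$. Divide the rest into the sets
\[
S_j=\cZ\cap\{|y|<|z|,\ 2^{-j-1}<|z|\le2^{-j}\}.
\]
On $S_j$ we have $t\le C\kappa^{-1/2}$, so
\[
\int_{S_j}|y|^{-m}\le C\,2^{-jk}\Big(\inf_{S_j}\kappa\Big)^{-1/2}.
\]
Suppose first that $2^{-j}$ lies in none of the intervals $[r_n/8,16r_n]$. Then $\kappa\ge c\,\omega(2^{-j})\ge c2^{-j}$ on $S_j$, and the integral is at most $C2^{-j/2}$. For each $n$, boundedly many $j$ satisfy $2^{-j}\in[r_n/8,16r_n]$. For these we have $\kappa\ge c2^{-2jk}$ and $\Phi(\tau)\le C-n$ on $S_j$. Altogether,
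\[
\sum_j\int_{S_j}|y|^{-m}e^{p\Phi(\tau)}\le C\sum_j2^{-j/2}+C\sum_ne^{-pn}<\infty .
\]
Therefore $\mu_{\lambda^*}$ is attained.
\end{proof}

\end{document}
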